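\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Time regularity in nonlocal obstacle problems\\ without quasiconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Athanasopoulos,
Caffarelli and Milakis that $(u-\psi)_t^+$ is continuous in nonlocal obstacle
problems with a measurable kernel and a time-dependent obstacle $\psi$. The
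proof needs neither quasiconvexity nor De Giorgi's isoperimetric lemma.
\end{abstract}

AMS Subject Classifications: 35R35, 35R09, 35B65.

\textbf{Keywords}: Time-dependent obstacles, nonlocal parabolic operators,
measurable kernels, growth lemma.

\section{Introduction}

When the obstacle in a parabolic obstacle problem moves, the solution can meet
it and leave it again, and the two events are not alike. At a first contact the
time derivative may jump. Separation happens at zero relative speed: if $u$ is
the solution and $\psi$ the obstacle, then $(u-\psi)_t^+$ is continuous.

The early results concern solutions that increase in time; see \cite{CFr} for
the one-phase Stefan problem and \cite{CFi} for the fractional Laplacian. For
local operators, the time derivative of non-monotone solutions was studied by
blow-up in \cite{CPS,BDM}. Athanasopoulos, Caffarelli and Milakis proved the
continuity of $(u-\psi)_t^+$ for the thick and thin obstacle problems in
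\cite{ACM1}, and for nonlocal operators with symmetric measurable kernels in
\cite[Theorem~3.5]{ACM}. Their proof of the latter theorem, the only one we know
of, differentiates the penalized equation. A De Giorgi iteration, which relies
on the quasiconvexity bound $u_{tt}\ge-C$, shows that the derivative stays below
its maximum on a set of definite measure. A parabolic isoperimetric lemma, an
induction over levels and a second De Giorgi iteration then lower the maximum.

In Section~\ref{sec:opt} we keep this division into a measure estimate and a
pointwise estimate, but obtain both more simply. The pointwise estimate is a
growth lemma, proved by one comparison with a barrier. The measure estimate
comes from the same lemma, through a time difference quotient whose step is
\emph{the height of the cylinder}. No bound on $u_{tt}$ or on the time
derivative of $\psi_t-\cL\psi$ is needed, whereas the constants in \cite{ACM}
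depend on both. We quote no regularity theorem, and we prove the bound on $u_t$
as well.

The linear estimates that we prove along the way are known \cite{CK,CCV,FK},
and several of the devices are borrowed. A barrier driven by the measure of a
level set is due to Silvestre \cite{Si}, for equations in nondivergence form.
Prasad \cite{Pr} recently used barriers of this kind for measurable kernels in
divergence form, with a De Giorgi lemma and a modulus of continuity as inputs.
Ours is built from a single stationary function, obtained by Stampacchia's
truncation \cite{St}, which plays the part of the survival estimate in heat
kernel theory \cite{GHH}. The cross term of the energy that makes the comparison
work is the one exploited in \cite{CCV}.

In Section~\ref{sec:hol} the growth lemma also gives the second result of
\cite{ACM}, the H\"older estimate for the full time derivative at points where
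the coincidence set has positive density from the past. The fundamental solution
is not used.

\section{Preliminaries. The problem and its difference quotients.}

Let $\Omega\subset\R^n$ be a smooth bounded domain and $Q:=\Omega\times(0,T]$.
Let
\[
\cL z(x):=\int_{\R^n}(z(y)-z(x))K(x,y)\,dy,\qquad \cH:=\partial_t-\cL,
\]
where $K$ is measurable and symmetric and, for some $\alpha\in(0,2)$ and
$\Lambda\ge1$,
\begin{equation}\label{K}
\frac{\mathbf 1_{\{|x-y|\le2\}}}{\Lambda|x-y|^{n+\alpha}}\le K(x,y)\le
\frac{\Lambda}{|x-y|^{n+\alpha}}.
\end{equation}
These bounds are preserved by translations and by the rescaling
$K\mapsto r^{n+\alpha}K(rx,ry)$ with $r\le1$. Until Section~\ref{sec:hol}, the
constants $c,C>0$ depend only on $n,\alpha,\Lambda$. Suprema and oscillations
are essential ones. Put
\[
\cE(g,\varphi):=\frac12\iint(g(x)-g(y))(\varphi(x)-\varphi(y))K(x,y)\,dx\,dy,
\qquad \cE(g):=\cE(g,g).
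\]
Call $z$ \emph{admissible} on a time interval $I$ if it is bounded on
$\R^n\times I$ and lies in $L^2(I;H^{\alpha/2}(B))\cap H^1(I;L^2(B))$ for every
ball $B$. For such $z$, a bounded open set $U$ and $f\in L^2(U\times I)$, the
equation $\cH z=f$ in $U\times I$ means that, for a.e.\ $t$,
\[
\int z_t\varphi+\cE(z,\varphi)=\int f\varphi
\quad\text{for all $\varphi\in H^{\alpha/2}(\R^n)$ vanishing outside $U$.}
\]
In what follows $\cH z$ is always such a function $f$ in the cylinder under
consideration, and inequalities for it hold almost everywhere.

Let $\psi$ and $\psi_t$ be continuous on $\overline Q$, and let
$\phi\ge\psi(\cdot,0)$ be bounded. The obstacle problem is
\begin{equation}\label{problem}
\begin{cases}
u\ge\psi,\quad \cH u\ge0,\quad (u-\psi)\,\cH u=0&\text{in }Q,\\
u=0&\text{in }\Omega^c\times[0,T],\\
u(\cdot,0)=\phi&\text{in }\Omega.
\end{cases}
\end{equation}
As in \cite[\S2]{ACM}, the solution is the limit of solutions of penalized
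equations $\cH u^\varepsilon=-\beta_\varepsilon(u^\varepsilon-\psi^\varepsilon)$
with $-N\le\beta_\varepsilon\le0$ for a fixed $N$. Hence
\begin{equation}\label{N}
0\le\cH u\le N\quad\text{in }Q.
\end{equation}
Thus $u$ solves a linear problem with bounded data. By the maximum principle and
the energy estimates with multipliers $u$ and $tu_t$, it is admissible on
$(\tau,T)$ for every $\tau>0$. We use nothing else about the construction: a
\emph{solution} is any function with this regularity that satisfies
\eqref{problem} and \eqref{N}.

For $h>0$ let $D_hz(x,t):=(z(x,t)-z(x,t-h))/h$. In $\Omega\times(h,T]$ we have
$\cH D_hu=D_h\cH u$, and therefore
\begin{equation}\label{derived}
|\cH D_hu|\le N/h,\qquad
\pm\cH D_hu\le0\quad\text{where }\pm D_hu>\pm D_h\psi.
\end{equation}
Indeed, if $D_hu>D_h\psi$ at $(x,t)$, then
$(u-\psi)(x,t)>(u-\psi)(x,t-h)\ge0$, so that $\cH u(x,t)=0\le\cH u(x,t-h)$. For
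the other sign, exchange the two times. Difference quotients are used in this
way for the Signorini problem in \cite{PZ}.

We need two elementary facts about $\cE$. Writing $g=g^+-g^-$ gives
\begin{equation}\label{cross}
\cE(g,g^+)=\cE(g^+)+\iint g^+(x)g^-(y)K(x,y)\,dx\,dy.
\end{equation}
Next, $\frac12\iint_{|x-y|<\rho}(g(x)-g(y))^2\ge|B_\rho|\,\|g\|_2^2-\|g\|_1^2$,
as one sees by expanding the square. With \eqref{K} this gives a form of Nash's
inequality \cite{Na}:
\begin{equation}\label{nash}
|B_\rho|\,\|g\|_2^2\le\Lambda\rho^{n+\alpha}\cE(g)+\|g\|_1^2,\qquad 0<\rho\le1.
\end{equation}

The following bound is among the a priori estimates quoted in \cite[\S2]{ACM}.

\begin{lemma}\label{lip}
If $u$ is a solution, then $u_t$ is bounded on $\R^n\times(\tau,T)$ for every
$\tau>0$.
\end{lemma}

\begin{proof}
Choose $s\in(0,\tau)$ at which $t\mapsto u(\cdot,t)\in L^2$ is differentiable,
so that $\|D_hu(\cdot,s)\|_2^2\le Y_0$ for some $Y_0$ and all small $h$. Let
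$k:=\max_{\overline Q}|\psi_t|$ and $a>\sqrt{Y_0}$. For $t\ge s$ set
$g:=(\pm D_hu-k-a(t-s))^+$ and $Y(t):=\|g(\cdot,t)\|_2^2$. Testing
\eqref{derived} with $g$ and using \eqref{cross}, we get
\[
\tfrac12Y'+\cE(g)+a\|g\|_1\le0.
\]
In particular $Y\le Y_0$. As long as $Y>0$, define $\rho(t)\in(0,1]$ by
$Y=a^2\rho^{n+2\alpha}$. By \eqref{nash}, either $\cE(g)\ge c\rho^{-\alpha}Y$ or
$a\|g\|_1\ge ca(\rho^nY)^{1/2}=c\rho^{-\alpha}Y$. So
$Y'\le-c\rho^{-\alpha}Y$, that is, $(\rho^\alpha)'\le-c$. Since
$\rho(s)^{n+2\alpha}\le Y_0/a^2$, a large $a$, independent of $h$, forces $Y=0$
on $[\tau,T]$. Thus $|D_hu|\le k+aT$ for $t\ge\tau$, and we let $h\to0$.
\end{proof}

The remaining arguments are local. They apply unchanged to an unbounded
$\Omega$, given the a priori bounds on $u$ and $u_t$.

\section{Continuity of the positive time derivative}\label{sec:opt}

We first prove a growth lemma for subsolutions and deduce an oscillation
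estimate from it. At a contact point, the oscillation estimate shows that
$(u-\psi)_t^+$ is small on a fixed fraction of every small backward cylinder.
The growth lemma then makes it small in a full neighborhood.

Since $K$ is only measurable, $\cL$ need not map a smooth cutoff to a bounded
function. The first lemma repairs this by a uniformly small correction.

\begin{lemma}\label{cutoff}
There are $\lambda=\lambda(n,\alpha,\Lambda)\ge1$ and a bounded
$b\in H^{\alpha/2}_{\rm loc}(\R^n)$ such that
\[
b\le1\ \text{ and }\ |\cL b|\le\lambda\ \text{ in }\R^n,\qquad
b\ge\tfrac12\ \text{ in }B_{1/2},\qquad b\le0\ \text{ outside }B_1.
\]
\end{lemma}

\begin{proof}
Fix a Lipschitz function $\eta$ with
$\mathbf 1_{B_{1/2}}\le\eta\le\mathbf 1_{B_1}$. By \eqref{K},
$\int(\eta(x)-\eta(y))^2K(x,y)\,dy\le C$ for all $x$. For $\lambda\ge1$ the
Riesz representation theorem gives $e\in H^{\alpha/2}(\R^n)$ with
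\begin{equation}\label{resolvent}
\lambda\int e\varphi+\cE(e,\varphi)=-\cE(\eta,\varphi)
\qquad\text{for all }\varphi\in H^{\alpha/2}(\R^n),
\end{equation}
that is, $\cL(\eta+e)=\lambda e$. It suffices to show that $|e|\le\frac14$ when
$\lambda$ is large, for then $b:=\eta+e-\frac14$ has the stated properties.

For $k\ge\frac18$ put $g:=(e-k)^+$, $Y(k):=\|g\|_1$ and $A(k):=|\{e>k\}|$, so
that $Y'=-A$ a.e. Taking $\varphi=e$ gives $\lambda\|e\|_2^2\le\cE(\eta)\le C$,
whence $A+Y\le C/\lambda$. Taking $\varphi=g$, and using \eqref{cross} and the
Cauchy--Schwarz inequality,
\[
\cE(g)\le|\cE(\eta,g)|\le CA^{1/2}\cE(g)^{1/2},\qquad\text{so}\qquad
\cE(g)\le CA.
\]
If $Y>0$, apply \eqref{nash} with $|B_\rho|=2A$, which is allowed for large
$\lambda$:
\[
2Y^2\le2A\|g\|_2^2\le CA^{2+\alpha/n}+Y^2.
\]
With $\sigma:=\alpha/(2n+\alpha)$, this says that $(Y^\sigma)'\le-c$ as long as
$Y>0$. Since $Y(\frac18)\le C/\lambda$, we get $Y(\frac14)=0$ for large
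$\lambda$. Thus $e\le\frac14$, and the same argument applies to $-e$.
\end{proof}

Fix $\theta:=1/(8\lambda)$. For a point $P=(x_0,t_0)$ with $t_0\le T$, write
\[
I_r:=\{t\le T:|t-t_0|<\theta r^\alpha\},\qquad
Q_r=Q_r(P):=B_r(x_0)\times I_r,\qquad Q_r^-:=Q_r\cap\{t<t_0\}.
\]
We translate $P$ to the origin. Cylinders in which a solution $u$ is considered
are taken so small that their closures lie in $Q$.

The second lemma turns information in measure about the past into a pointwise
bound on both sides of $t_0$.

\begin{lemma}\label{growth}
For each $\nu\in(0,1]$ there is
$\kappa=\kappa(\nu,n,\alpha,\Lambda)\in(0,\frac12]$ with the following property.
Let $r\le1$, $k\le M$ and $F\ge0$, and let $z$ be admissible on $I_r$. Suppose
that
\begin{itemize}
\item[\rm(a)] $z\le M$ in $B_{2r}$ and
$\int_{\R^n}(z-M)^+|y|^{-n-\alpha}dy\le F$, for a.e.\ $t\in I_r$;
\item[\rm(b)] $\cH z\le F$ in $Q_r\cap\{z>k\}$;
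\item[\rm(c)] $|Q_r^-\cap\{z\le k\}|\ge\nu|Q_r^-|$.
\end{itemize}
Then
\begin{equation}\label{drop}
z\le M-\kappa(M-k)+CFr^\alpha\quad\text{in }Q_{\kappa r}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $z$ by $\min\{z,M\}$ leaves $z$ unchanged in $Q_r$ and increases
$\cH z$ there by $\int(z(y,t)-M)^+K(x,y)\,dy\le CF$. So, with $CF$ in place of
$F$, we may assume that $z\le M$ everywhere. The case $k=M$ is now trivial.
Otherwise we normalize to $r=1$, $k=0$, $M=1$.

On $B_1\times B_1$ we have $K\ge c_0:=2^{-n-\alpha}/\Lambda$. Define
\[
a(t):=\frac{c_0}2\,\big|B_1\cap\{z(\cdot,t)\le0\}\big|\le\frac12,\qquad
\Phi(x,t):=\int_{-\theta}^ta(s)\big[b(x)-\lambda(t-s)\big]\,ds.
\]
By Lemma~\ref{cutoff}, $\Phi\le\frac12$ everywhere, $\Phi\le0$ outside $B_1$,
and
\[
\cH\Phi=a(t)\,b-\int_{-\theta}^ta(s)(\lambda+\cL b)\,ds\le a(t).
\]
Let $g:=z-1+\Phi-F\cdot(t+\theta)$. Then $g\le0$ outside $B_1$ and at
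$t=-\theta$, and $g\le-\frac12$ wherever $z\le0$. Hence
$\{g>0\}\subset Q_1\cap\{z>0\}$, and on this set $\cH g\le a(t)$. Testing with
$g^+$ and using \eqref{cross}, we obtain
\[
\frac12\frac d{dt}\int(g^+)^2\le a(t)\int g^+-\cE(g,g^+)
\le\Big(a(t)-c_0\int_{B_1}g^-\Big)\int g^+\le0,
\]
because $g^-\ge\frac12$ on $\{z\le0\}$. Therefore $g\le0$, and
$z\le1-\Phi+F$.

Finally, let $\kappa\le\frac12$ and $\kappa^\alpha\le\nu/2$. For
$(x,t)\in Q_\kappa$ the bracket in $\Phi$ is at least $\frac14$, and (c) gives
$\int_{-\theta}^ta\ge c_0\nu|Q_1^-|/4$. So $\Phi\ge\kappa$ in $Q_\kappa$,
provided also that $\kappa\le c_0\nu|Q_1^-|/16$.
\end{proof}

\begin{cor}\label{ut}
Let $u$ be a solution, and let $\nu,r,k,M,F$ be as above. Suppose that $z=u_t$
satisfies {\rm(a)} for a.e.\ $t\in I_{2r}$, that $\psi_t\le k$ in $Q_{2r}$, and
that $|Q_r^-\cap\{u_t<k\}|\ge2\nu|Q_r^-|$. Then \eqref{drop} holds for $z=u_t$.
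The same is true with $-u_t,-\psi_t$ in place of $u_t,\psi_t$.
\end{cor}

\begin{proof}
The quotients $D_hu$ are time averages of $u_t$ and converge to it a.e. For
small $h$ they satisfy (a) by convexity, (b) by \eqref{derived}, and (c) by
Fatou's lemma. Apply Lemma~\ref{growth} and let $h\to0$. The other sign is
identical.
\end{proof}

The oscillation estimate follows from the growth lemma in the usual way.

\begin{lemma}\label{holder}
There is $\gamma=\gamma(n,\alpha,\Lambda)>0$ such that, if $r_0\le1$, $z$ is
admissible on $I_{r_0}$, $|z|\le L$ in $\R^n\times I_{r_0}$ and $|\cH z|\le F$
in $Q_{r_0}$, then
\[
\osc_{Q_{\delta r_0}}z\le C\delta^\gamma(L+Fr_0^\alpha),\qquad0<\delta\le1.
\]
\end{lemma}

\begin{proof}
Normalize to $r_0=1$ and $L+F=\frac12$. Let $\omega(s):=\osc_{Q_s}z$ for $s\le1$
and $\omega(s):=1$ for $s>1$. Given $2r\le R\le1$, let $M:=\sup_{Q_R}z$ and
$k:=M-\omega(R)/2$. After replacing $z$ by $-z$ if necessary, (c) holds with
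$\nu=\frac12$. Also $(z(y,t)-M)^+\le\omega(|y|)\mathbf 1_{\{|y|\ge R\}}$ a.e.\
in $\R^n\times I_R$. So Lemma~\ref{growth} gives, as $r^\alpha\le R^{\alpha/2}$,
\begin{equation}\label{rec}
\omega(\kappa r)\le\Big(1-\frac\kappa2\Big)\omega(R)
+C_0r^\alpha\int_R^\infty\frac{\omega(s)}{s^{1+\alpha}}\,ds+C_1R^{\alpha/2},
\qquad2r\le R\le1.
\end{equation}

Any bounded $\omega\ge0$ satisfying \eqref{rec} obeys a bound
$\omega(s)\le As^\gamma$. To see this, fix $\rho\le\frac12$ with
$2C_0\rho^\alpha/\alpha\le\kappa/8$ and put $q:=\kappa\rho$. Choose
$\gamma\in(0,\alpha/2]$ with $q^\gamma\ge1-\kappa/4$, and let
$A:=\max\{q^{-\gamma}\sup\omega,\,8C_1/\kappa\}$. The bound is clear for
$s\ge q$. If it holds for all $s\ge R$, where $R\le1$, then \eqref{rec} with
$r=\rho R$ yields
\[
\omega(qR)\le\Big(1-\frac\kappa2+\frac\kappa8+\frac\kappa8\Big)AR^\gamma
\le A(qR)^\gamma.
\]
So the bound passes from $[q^j,\infty)$ to $[q^{j+1},\infty)$ for every $j\ge1$.
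\end{proof}

By \eqref{N} and Lemma~\ref{holder}, a solution is continuous in $Q$. We can now
treat the contact points.

\begin{prop}\label{contact}
Let $u$ be a solution and let $P\in Q$ satisfy $u(P)=\psi(P)$. Then
\[
\lim_{R\to0}\ \sup_{Q_R(P)}(u-\psi)_t^+=0.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lip} there is $L\ge1+|\psi_t(P)|$ such that $|u_t|\le L$ on $\R^n$
at all times near that of $P$. Fix $\varepsilon\in(0,1)$ and set
$k:=\psi_t(P)+3\varepsilon$.

For small $r$, take $h:=\theta r^\alpha$, the height of $Q_r^-$. Since
$u\ge\psi$ with equality at $P$,
\[
D_hu(P)\le D_h\psi(P)\le k-2\varepsilon.
\]
Moreover $|D_hu|\le L$, and $r^\alpha|\cH D_hu|\le N/\theta$ by \eqref{derived}.
Lemma~\ref{holder} therefore gives a $\delta\in(0,1)$, \emph{independent of
$r$}, such that $D_hu(x,0)\le k-\varepsilon$ for $|x|<\delta r$. But $D_hu(x,0)$
is the mean of $u_t(x,\cdot)$ over $(-h,0)$. Hence
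\[
\varepsilon\delta^n|Q_r^-|\le\int_{B_{\delta r}}\int_{-h}^0(k-u_t)\,dt\,dx
\le5L\,\big|Q_r^-\cap\{u_t<k\}\big|.
\]
Thus the measure hypothesis of Corollary~\ref{ut} holds for all small $r$, with
$\nu:=\varepsilon\delta^n/(10L)$.

Let $m(R):=\sup_{Q_R}(u_t-k)^+$. For small $R$ we have $\psi_t\le k$ in $Q_R$.
Corollary~\ref{ut}, with $2r\le R$, $M=k+m(R)$ and $F=CLR^{-\alpha}$, gives
\[
m(\kappa r)\le(1-\kappa)\,m(R)+CL(r/R)^\alpha.
\]
Letting $r\to0$ and then $R\to0$, we find $m(0+)\le(1-\kappa)m(0+)$, so
$m(0+)=0$. As $\psi_t$ is continuous, the limit in the statement is at most
$3\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{thm}\label{main}
For every solution $u$ of \eqref{problem}, the function $(u-\psi)_t^+$ is
continuous in $\Omega\times(0,T]$ and vanishes on the coincidence set
$\{u=\psi\}$.
\end{thm}

\begin{proof}
Each point of the relatively open set $\{u>\psi\}$ is the center of a cylinder
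in which $\cH D_hu=0$ for all small $h$. By Lemma~\ref{lip}, the estimate of
Lemma~\ref{holder} for $D_hu$ is uniform in $h$ and passes to $u_t$. So $u_t$ is
continuous in $\{u>\psi\}$. On $\{u=\psi\}$ we have $(u-\psi)_t=0$ a.e., as for
any Sobolev function on its zero set. The representative of $(u-\psi)_t^+$ that
is zero on this set is continuous at each of its points by
Proposition~\ref{contact}.
\end{proof}

\section{H\"older continuity of the full time derivative}\label{sec:hol}

The negative part of $(u-\psi)_t$ can jump, because the measure estimate in
Proposition~\ref{contact} is one-sided. If the coincidence set is thick in the
past, it supplies that estimate for both signs. In this section $\psi_t$ is
Lipschitz, and $C$ may depend on $u$, $\psi$ and the location of the point. The
free boundary is the boundary of $\{u>\psi\}$ relative to $Q$.

\begin{defn}\label{density}
A free boundary point $P$ has positive parabolic density, with constants
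$\nu,r_0>0$, if $|Q_r^-(P)\cap\{u=\psi\}|\ge2\nu|Q_r^-(P)|$ for all $r\le r_0$.
\end{defn}

Up to the values of the constants, this is \cite[Definition~4.2]{ACM}.

\begin{thm}\label{second}
Let $u$ be a solution and let $P$ be as in Definition~\ref{density}. There is
$\gamma=\gamma(\nu,n,\alpha,\Lambda)>0$ such that
\begin{equation}\label{decay}
\sup_{Q_r(P)}|(u-\psi)_t|\le Cr^\gamma\qquad\text{for all small }r.
\end{equation}
If all free boundary points near $P$ have positive parabolic density with the
same constants, then $u_t$ is H\"older continuous in a neighborhood of $P$.
\end{thm}

\begin{proof}
After decreasing $r_0$ and rescaling, we may assume that $r_0=1$, that
$|u_t|+|\psi_t(P)|\le L$ in $\R^n\times I_1$, and that
$|\psi_t-\psi_t(P)|<C_1R^{\alpha/2}$ in $Q_R$ for $R\le1$. Let
$\omega(s):=\sup_{Q_s}(u_t-\psi_t(P))^+$ for $s\le1$ and $\omega(s):=L$ for
$s>1$. Given $2r\le R\le1$, put $k:=\psi_t(P)+C_1R^{\alpha/2}$ and
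$M:=k+\omega(R)$. Almost everywhere on $Q_r^-\cap\{u=\psi\}$ we have
$u_t=\psi_t<k$. So Corollary~\ref{ut} applies and gives \eqref{rec}, the
integral in (a) being estimated as in Lemma~\ref{holder}. Hence
$\omega(s)\le As^\gamma$. The same argument for $-u_t$ proves \eqref{decay}.

Under the additional hypothesis, \eqref{decay} is uniform over the free boundary
near $P$. Decrease $\gamma$, if necessary, to the exponent of
Lemma~\ref{holder}. Let $X$ be near $P$, at distance $d\le\frac12$ from the free
boundary as measured by $|x-y|+|t-s|^{1/\alpha}$, and let $r$ be small. If
$r\ge d^2$, then $|(u-\psi)_t|\le C(r+d)^\gamma\le Cr^{\gamma/2}$ in $Q_r(X)$.
If $r<d^2$, note that $Q_{d/2}(X)$ misses the free boundary. Either $u=\psi$ in
this cylinder, or $u>\psi$ there and, as in Theorem~\ref{main},
$\osc_{Q_r(X)}u_t\le C(r/d)^\gamma$. In all cases
$\osc_{Q_r(X)}u_t\le Cr^{\gamma/2}$.
\end{proof}

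\begin{remark}
Theorem~4.3 of \cite{ACM} assumes density at one point and is worded as H\"older
continuity in a neighborhood. Its proof ends with \eqref{decay}, in backward
cylinders. The following example, not used above, shows that the statement has
to be read in that pointwise sense.

Take $\cL=-(-\Delta)^{\alpha/2}$, $\Omega=B_3$, $T=2$ and
$J_j:=(1-2\cdot4^{-j},1-4^{-j})$ for $j\ge1$. Choose $s_j\in J_j$ and
$0\le\chi_j\in C_c^\infty(B_1\times J_j)$ with $\chi_j(0,s_j)=1$. Let $u_j$ be
the solution with zero initial datum and obstacle $\psi_j:=(t-s_j)\chi_j$. It
vanishes for $t\le s_j$ and is positive in $\Omega$ afterwards, by the strong
maximum principle. So $\cH u_j$ is supported in $\supp\chi_j$, and $u_j$ is
smooth inside $\Omega$ at times later than $\supp\chi_j$. Take a smooth
$0\le\zeta_j\le1$, supported in $B_2$ and at those later times, with $\zeta_j=1$
on $B_1\times[\sup J_j,2]$. Then $w_j:=u_j-\psi_j-\zeta_ju_j$ is nonnegative and
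vanishes on $B_1\times J_j^c$, and $w_i\,\cH u_j=0$ for all $i,j$.

Let $\xi(x)\ge0$ be smooth and bounded, with zero set $\overline{B_1}$. If
$a_j>0$ tends to zero fast enough, $u:=\sum a_ju_j$ is a solution for the smooth
obstacle
\[
\psi:=\sum a_j(\psi_j+\zeta_ju_j)-\xi=u-\sum a_jw_j-\xi.
\]
With $t=\frac34$ as initial time, $\psi$ is negative outside $\Omega$ and
initially positive somewhere, as \cite{ACM} requires. The coincidence set
contains $B_1\times(\bigcup J_j)^c$, so it has positive parabolic density at
$(0,1)$. At each $(0,s_j)$, however, the nonnegative function $u-\psi$ vanishes
with left time derivative $-a_j$. Thus $(0,1)$ is a free boundary point and a
limit of discontinuities of $u_t$.
\end{remark}

\end{document}
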